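\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cl}{\mathsf{Clan}}
\newcommand{\MAO}{\mathfrak{m}\mathsf{AO}}
\newcommand{\mG}{\mathfrak{m}\mathsf{Graphs}}
\newcommand{\mO}{\mathfrak{m}\mathsf{DAGs}}
\newcommand{\mP}{\mathfrak{m}\mathsf{LPosets}}
\newcommand{\mQSym}{\mathfrak{m}\mathsf{QSym}}
\newcommand{\bX}{\overline{X}}
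\newcommand{\bL}{\overline{L}}
\newcommand{\bGamma}{\overline{\Gamma}}
\newcommand{\bars}{\overline{s}}
\newcommand{\wzeta}{\overline{\zeta}}
\newcommand{\wzetaq}{\overline{\zeta}_{\mathsf{Q}}}
\newcommand{\htimes}{\mathbin{\overline{\otimes}}}
\newcommand{\decr}{\gamma^{\mathrm{decr}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Kromatic symmetric functions via words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg obtained the kromatic symmetric function $\bX_G$ from a commutative
diagram of linearly compact Hopf algebras, and deduced that $\bX_G$ is
multifundamental positive. We give a short, self-contained proof of this
theorem, in which the gluing of acyclic multi-orientations is replaced by
the concatenation of words. We also shorten the proofs of his two theorems on
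$q$-analogues of $\bX_G$: the criterion for the first to be symmetric, and the
Grothendieck expansion of the second.
\end{abstract}

\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{Marberg}, which
explains the \defn{kromatic symmetric function} of a graph in terms of Hopf
algebras.

Write $\PP$ for the positive integers, $[n]$ for $\{1,\dots,n\}$, and
$\Set(\PP)$ for the set of finite nonempty subsets of $\PP$. Graphs are finite
and simple. The weight of a map $\kappa : V \to \Set(\PP)$ is
$x^\kappa=\prod_{v\in V}\prod_{c\in\kappa(v)}x_c$. A \defn{proper set-valued
coloring} of a graph $G$ is a map $V(G)\to\Set(\PP)$ that sends adjacent
vertices to disjoint sets.

\begin{definition}[Crew, Pechenik, and Spirkl \cite{CPS}]
The \defn{kromatic symmetric function} $\bX_G$ is the sum of the weights of all
proper set-valued colorings of $G$.
\end{definition}

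The lowest degree part of $\bX_G$ is Stanley's chromatic symmetric function
\cite{Stanley95}, which splits into pieces indexed by the acyclic orientations
of $G$. For $\bX_G$ one needs a larger index set. Given
$\alpha:V(G)\to\PP$, the \defn{clan graph} $\Cl_\alpha(G)$ has a vertex $(v,i)$
for each $v \in V(G)$ and $i\in[\alpha(v)]$. Two distinct vertices $(u,i)$ and
$(v,j)$ are joined when $u$ and $v$ are equal or adjacent.

\begin{definition}[Marberg \cite{Marberg}]
An \defn{acyclic multi-orientation} of $G$ is an acyclic orientation of some
$\Cl_\alpha(G)$ having at least two directed paths from $(v,i+1)$ to $(v,i)$
whenever both are vertices. These form a set $\MAO(G)$, in which isomorphic
orientations are not identified.
\end{definition}

\begin{example}
The elements of $\MAO(K_2)$ are totally ordered, and correspond to the
alternating words $ab$, $ba$, $aba$, $bab$, \dots\ in the two vertices of $K_2$.
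\end{example}

Marberg's theorem \cite[\S3.6]{Marberg}, stated below as
Theorem~\ref{main-thm}, places $\bX_G$ in a commutative diagram of Hopf algebras
of graphs, directed acyclic graphs, and labeled posets. Its substance is that
$G\mapsto\sum_{D\in\MAO(G)}D$ preserves coproducts. The proof in
\cite{Marberg}, which is the only one we know of, glues two multi-orientations
by shifting indices, merging certain sinks with sources, and adding edges. It
must then check that the result is a multi-orientation, that the two halves sit
inside it correctly, and that the gluing can be inverted. The part of the
theorem about labeled posets is taken from \cite{LM}.

Our proof in Section~\ref{main-sect} does no gluing. We show that each word in
the vertices of $G$ is spelled by exactly one multi-orientation of an induced
subgraph (Lemma~\ref{word-lem}). Applying this to a concatenation of two words
gives the required bijection (Lemma~\ref{cut-lem}). The three Hopf algebras are
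handled by a single argument, and nothing is assumed from \cite{Marberg} or
\cite{LM} beyond the definitions collected in Section~\ref{back-sect}.

Lemma~\ref{word-lem} is a variant, with idempotent letters, of the classical
passage from words to heaps \cite{CF,Viennot}. Heaps have been applied to
chromatic and kromatic symmetric functions in \cite{BN,Hwang,Pierson}. The
closest precedent is in \cite[\S4.2]{Marberg}, where the case of the lemma
concerning multipermutations and incomparability graphs is used, after the main
theorem, to make an expansion explicit. Our contribution is to observe that the
general case proves the main theorem itself.

Section~\ref{q-sect} is independent of Section~\ref{main-sect}. It gives short
proofs of the other two results announced in the abstract of \cite{Marberg},
which concern $K$-theoretic versions of the chromatic quasisymmetric function of
Shareshian and Wachs \cite{SW}.

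\section{Background}\label{back-sect}

Fix an integral domain $\KK$. Our conventions are those of \cite{LM,Marberg}.

\subsection{Linearly compact Hopf algebras}

The \defn{linearly compact} (\defn{LC}) module with \defn{pseudobasis}
$\mathcal B$ consists of all formal $\KK$-linear combinations of $\mathcal B$,
finite or not. The completed tensor product $\htimes$ of two such modules has
the product of their pseudobases as a pseudobasis. A map defined on a
pseudobasis has a \defn{continuous} linear extension when each pseudobasis
element of the target occurs in only finitely many of its values. An
\defn{LC-Hopf algebra} is an LC module with continuous structure maps
$\nabla,\iota,\Delta,\epsilon$ and a continuous antipode, obeying the Hopf
algebra axioms for $\htimes$. Equivalently, it is the dual of a Hopf algebra
that is free over $\KK$. As usual, a bialgebra morphism between such objects
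automatically commutes with antipodes.

\begin{definition}
A \defn{combinatorial LC-Hopf algebra} is an LC-Hopf algebra $\cH$ together with
a continuous algebra morphism $\wzeta:\cH\to\KK\llbracket t\rrbracket$ that
reduces to $\epsilon$ at $t=0$. Morphisms are required to preserve $\wzeta$.
\end{definition}

\begin{example}
The ring $\mQSym$ of all quasisymmetric power series has a pseudobasis
$M_\alpha=\sum_{c_1<\dots<c_k}x_{c_1}^{\alpha_1}\cdots x_{c_k}^{\alpha_k}$
indexed by compositions. It is a combinatorial LC-Hopf algebra for the coproduct
$M_\alpha\mapsto\sum_{\alpha=\alpha'\alpha''}M_{\alpha'}\otimes M_{\alpha''}$
and the map $\wzetaq(f)=f(t,0,0,\dots)$.
\end{example}

We need only the easy half of the universal property of $\mQSym$ \cite{ABS,LM}.

\begin{lemma}\label{unique-lem}
There is at most one morphism $\Psi:(\cH,\wzeta)\to(\mQSym,\wzetaq)$.
\end{lemma}

\begin{proof}
Let $\alpha$ have $k$ parts, and let $\Delta^{(k-1)}$ be the iterated coproduct
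with $k$ tensor factors (the counit if $k=0$). The coefficient of $M_\alpha$ in
$f\in\mQSym$ is that of $t^{\alpha_1}\otimes\dots\otimes t^{\alpha_k}$ in
$\wzetaq^{\otimes k}\Delta^{(k-1)}(f)$. For $f=\Psi(h)$ this tensor is
$\wzeta^{\otimes k}\Delta^{(k-1)}(h)$, which does not depend on $\Psi$.
\end{proof}

\subsection{Graphs, DAGs, and labeled posets}

A \defn{labeled poset} is a directed acyclic graph (\defn{DAG}) $D$ with an
injection $\gamma:V(D)\to\ZZ$. Call its edge $u\to v$ \defn{strict} if
$\gamma(u)>\gamma(v)$. In a graph or an unlabeled DAG, call every edge strict.
Each DAG has a \defn{decreasing labeling} $\decr$, for which all edges are
strict.

An \defn{object} $Z$ will mean a graph, DAG, or labeled poset, taken up to
isomorphisms that preserve strict edges. Write $|Z|$ for its number of vertices
and $Z|_S$ for the object induced on $S\subseteq V(Z)$. Let $\mG$, $\mO$, and
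$\mP$ be the LC modules having the three kinds of objects as pseudobases. In
each, the product is disjoint union, the unit is the empty object, the counit is
the coefficient of the empty object, and
\begin{equation}\label{cop-eq}
\Delta(Z)=\sum_{S\cup T=V(Z)}Z|_S\otimes Z|_T.
\end{equation}
The sets $S$ and $T$ may overlap. In the two directed cases, the sum is
restricted to pairs for which $S$ is a lower set, $T$ is an upper set, and
$S\cap T$ is an antichain, in the partial order given by directed paths. Let
$\zeta(Z)$ be $0$ if $Z$ has a strict edge and $1$ otherwise, and put
$\wzeta(Z)=\zeta(Z)t^{|Z|}$.

For $A,B\in\Set(\PP)$, write $A\preceq B$ if $\max A\le\min B$. Define
$\bGamma(Z)=\sum_\kappa x^\kappa$, summed over the maps
$\kappa:V(Z)\to\Set(\PP)$ such that
\begin{itemize}
\item[(i)] $\kappa(u)\preceq\kappa(v)$ for each directed edge $u\to v$, and
\item[(ii)] $\kappa(u)\cap\kappa(v)=\varnothing$ whenever $u$ and $v$ are joined
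by a strict edge.
\end{itemize}
For a graph this is $\bX_G$. For a labeled poset it is the generating function
$\bGamma(D,\gamma)$ of the \defn{set-valued $P$-partitions} of Lam and
Pylyavskyy \cite{LP}, and for a DAG it is $\bGamma(D)=\bGamma(D,\decr)$.

\begin{example}
For $J\subseteq[m-1]$, the \defn{multifundamental quasisymmetric function}
$\bL_{m,J}$ is $\bGamma(Z)$ for the labeled path $1\to2\to\dots\to m$ whose
strict edges are $i\to i+1$ for $i\in J$.
\end{example}

\section{$K$-theoretic constructions}\label{main-sect}

\begin{theorem}[Marberg \cite{Marberg}]\label{main-thm}
The pairs $(\mG,\wzeta)$, $(\mO,\wzeta)$, and $(\mP,\wzeta)$ are combinatorial
LC-Hopf algebras. The formulas
\[
\psi(G)=\sum_{D\in\MAO(G)}D\qquad\text{and}\qquad\phi(D)=(D,\decr)
\]
define morphisms, and the diagram
\[
\begin{tikzcd}
(\mG,\wzeta)\arrow[r,"\psi"]\arrow[dr] &
(\mO,\wzeta)\arrow[r,"\phi"]\arrow[d] &
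(\mP,\wzeta)\arrow[dl]\\
& (\mQSym,\wzetaq) &
\end{tikzcd}
\]
commutes. Here the unlabeled arrows are the unique morphisms to
$(\mQSym,\wzetaq)$, and are given by $G\mapsto\bX_G$, $D\mapsto\bGamma(D)$, and
$(D,\gamma)\mapsto\bGamma(D,\gamma)$.
\end{theorem}

We first check the formal properties of the three algebras, and then prove the
lemmas needed for $\psi$.

\subsection{Cuts}

A \defn{cut} of an object $Z$ is a sequence $(S_1,\dots,S_k)$ of sets with union
$V(Z)$, such that no directed edge goes from $S_j$ to $S_i$ when $i<j$. The
parts may be empty and may overlap.

The pairs $(S,T)$ in \eqref{cop-eq} are exactly the cuts with two parts. Indeed,
in such a cut every edge ending in $S$ starts in $S\setminus T$, and every edge
starting in $T$ ends in $T\setminus S$. So $S$ is a lower set, $T$ is an upper
set, and $S\cap T$ is an antichain. Conversely, an edge from an upper set $T$ to
a lower set $S$ has both ends in $S\cap T$.

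Two further properties are immediate from the definition.
\begin{itemize}
\item[(a)] A cut of $Z\sqcup Z'$ is a pair of cuts of $Z$ and $Z'$ with the same
number of parts.
\item[(b)] Let $S=S_1\cup\dots\cup S_j$ and $T=S_{j+1}\cup\dots\cup S_k$. Then
$(S_1,\dots,S_k)$ is a cut of $Z$ if and only if $(S,T)$, $(S_1,\dots,S_j)$, and
$(S_{j+1},\dots,S_k)$ are cuts of $Z$, $Z|_S$, and $Z|_T$, respectively.
\end{itemize}

\begin{proposition}\label{hopf-prop}
Each of the three pairs in Theorem~\ref{main-thm} is a combinatorial LC-Hopf
algebra, and $Z\mapsto\bGamma(Z)$ is a morphism from it to $(\mQSym,\wzetaq)$.
\end{proposition}

\begin{proof}
There are finitely many objects of each size, and none of our maps lowers the
total degree, so all of them are continuous. The coproduct is multiplicative by
(a). It is coassociative by (b), which shows that
$\Delta^{(k-1)}(Z)=\sum Z|_{S_1}\otimes\dots\otimes Z|_{S_k}$, summed over cuts
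with $k$ parts. The axioms for the product, unit, counit, and $\wzeta$ are clear.

For the antipode we use Takeuchi's series \cite{Takeuchi}; see \cite{KP} for
other antipode formulas for graphs. The $k$th convolution power of
$\iota\epsilon-\id$ sends $Z$ to
$(-1)^k\sum Z|_{S_1}\sqcup\dots\sqcup Z|_{S_k}$, summed over cuts with $k$
nonempty parts. Each term has at least $\max\{k,|Z|\}$ vertices. So the sum of
these powers over $k\ge0$ converges to a continuous map, which is the
convolution inverse of $\id$.

Now record a map $\kappa:V(Z)\to\Set(\PP)$ by the colors $c_1<\dots<c_k$ that it
uses and the sets $S_i=\{v:c_i\in\kappa(v)\}$. Condition (i) says that these sets
form a cut, and (ii) says that $\zeta(Z|_{S_i})=1$ for all $i$. Hence
\[
\bGamma(Z)=\sum\zeta(Z|_{S_1})\cdots\zeta(Z|_{S_k})\,M_{(|S_1|,\dots,|S_k|)},
\]
summed over all cuts with nonempty parts. This formula and (b) show that
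$\bGamma$ preserves coproducts. The terms with $k\le1$ give
$\wzetaq\circ\bGamma=\wzeta$, so $\bGamma$ also preserves counits. Finally,
$\bGamma$ is an algebra morphism by its definition.
\end{proof}

\subsection{Heaps and words}

A \defn{heap} over a graph $G$ is a DAG $H$ with a map $\pi:V(H)\to V(G)$, such
that two distinct vertices are joined exactly when their images are equal or
adjacent. The image of $\pi$ is the \defn{support} of $H$. We call $H$
\defn{reduced} if for each edge $x\to y$ with $\pi(x)=\pi(y)$ there is a vertex
$z$ with $x\to z\to y$ and $\pi(z)$ adjacent to $\pi(x)$.

Heaps are taken up to isomorphisms that preserve $\pi$. Each fiber of $\pi$ is
totally ordered by its edges, so heaps have no nontrivial automorphisms.

\begin{lemma}\label{dict-lem}
The reduced heaps with support $V(G)$ are the elements of $\MAO(G)$.
\end{lemma}

\begin{proof}
Name the elements of each fiber $(v,\alpha(v))\to\dots\to(v,1)$. This identifies
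the heaps with support $V(G)$ with the acyclic orientations of clan graphs that
contain all edges $(v,i+1)\to(v,i)$. By acyclicity, every element of $\MAO(G)$
contains these edges. A reduced heap plainly has a second path from $(v,i+1)$ to
$(v,i)$. Conversely, such a path starts with an edge $(v,i+1)\to z$, where $z$
lies outside the fiber of $v$. Then $\pi(z)$ is adjacent to $v$, and acyclicity
forces $z\to(v,j)$ for all $j\le i$. So each element of $\MAO(G)$ is reduced.
\end{proof}

A \defn{listing} of a DAG is a sequence $f=(f_1,\dots,f_m)$ of its vertices,
each occurring at least once, such that $f_i\to f_j$ implies $i<j$. Every DAG has
a listing. If $f$ is a listing of a heap $H$, we say that $(H,f)$ \defn{spells}
the word $\pi(f_1)\cdots\pi(f_m)$.

\begin{lemma}\label{word-lem}
Each word $w=w_1\cdots w_m$ in the alphabet $V(G)$ is spelled by exactly one
pair $(H,f)$ with $H$ reduced, up to isomorphism.
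\end{lemma}

\begin{proof}
Write $i\sim j$ if $w_i=w_j$ and no neighbor of this vertex occurs between
positions $i$ and $j$. This is an equivalence relation on $[m]$. Take its classes
as the vertices of $H$, let $f_i$ be the class of $i$, and set $\pi(f_i)=w_i$. If
two distinct classes have equal or adjacent letters, then neither has a position
between two positions of the other. So one lies entirely before the other, and we
draw an edge from the earlier to the later. This gives a heap with listing $f$.
It is reduced, since distinct classes with the same letter are separated by a
neighbor of that letter.

Conversely, suppose $(H,f)$ spells $w$ with $H$ reduced. Let $i<j$ satisfy
$w_i=w_j$. If a neighbor $w_k$ occurs with $i<k<j$, then $f_i\to f_k\to f_j$, so
$f_i\ne f_j$. If $f_i\ne f_j$, then $f_i\to f_j$, so $f_i\to f_k\to f_j$ for some
$k$ with $w_k$ a neighbor, and necessarily $i<k<j$. Thus $f_i=f_j$ exactly when
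$i\sim j$. As the listing determines the direction of every edge, $(H,f)$ is the
pair built above.
\end{proof}

\begin{example}
Let $G$ be the path with edges $\{a,b\}$ and $\{b,c\}$. The word $acabba$ has
classes $\{1,3\}$, $\{2\}$, $\{4,5\}$, $\{6\}$. Splitting it as $acab\,|\,ba$
gives a cut of its heap whose two parts share the vertex $\{4,5\}$.
\end{example}

\begin{lemma}\label{cut-lem}
The map $(H,S,T)\mapsto(H|_S,H|_T)$ is a bijection from the reduced heaps over
$G$ equipped with a cut $(S,T)$ to the pairs of reduced heaps over $G$.
\end{lemma}

\begin{proof}
A lower or upper set that contains $x$ and $y$ contains each $z$ with
$x\to z\to y$. So $H|_S$ and $H|_T$ are reduced. Now fix reduced heaps $H'$ and
$H''$, and choose listings of them, spelling words $w'$ and $w''$. Let $(H,f)$ be
the pair that spells $w'w''$. Split $f=f'f''$ accordingly, and let $S$ and $T$ be
the sets of entries of $f'$ and $f''$.

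Since $f$ is a listing, $(S,T)$ is a cut. The pairs $(H|_S,f')$ and $(H|_T,f'')$
spell $w'$ and $w''$, so $H|_S\cong H'$ and $H|_T\cong H''$ by
Lemma~\ref{word-lem}. Thus $(H,S,T)$ is a preimage of $(H',H'')$.

In any preimage, the chosen listings of $H'$ and $H''$ concatenate to a listing
of the whole heap, because no edge goes from the second part of the cut to the
first. This listing spells $w'w''$. By Lemma~\ref{word-lem} the heap and its
listing are $(H,f)$, and so the cut is $(S,T)$.
\end{proof}

\subsection{The diagram}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
The map $\phi$ identifies DAGs with the labeled posets whose edges are all
strict, and the structure maps agree under this identification. So $\phi$ is a
morphism.

By Lemma~\ref{dict-lem}, for each $A\subseteq V(G)$ the element $\psi(G|_A)$ is
the sum of the underlying DAGs of all reduced heaps over $G$ with support $A$.
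These have at least $|A|$ vertices, and there are finitely many of each size, so
$\psi$ is well-defined and continuous. It is an algebra morphism, since a reduced
heap over a disjoint union is a pair of reduced heaps. If $G$ has an edge then so
does every element of $\MAO(G)$, and otherwise $\psi(G)$ is the edgeless DAG with
$|G|$ vertices. Hence $\psi$ preserves $\wzeta$ and the counit.

The support of $H$ is the union of the supports of $H|_S$ and $H|_T$ for any cut
$(S,T)$. Therefore Lemma~\ref{cut-lem} gives
\[
\Delta\psi(G)=\sum_{H\in\MAO(G)}\ \sum_{\text{cuts }(S,T)}H|_S\otimes H|_T
=\sum_{A\cup B=V(G)}\psi(G|_A)\otimes\psi(G|_B)=(\psi\htimes\psi)\Delta(G).
\]
So $\psi$ is a morphism. Proposition~\ref{hopf-prop} supplies the other three
arrows. By Lemma~\ref{unique-lem} they are unique and the diagram commutes.
\end{proof}

\begin{remark}
In \cite{Marberg} both horizontal arrows are drawn as inclusions. Clearly $\phi$
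is injective. So is $\psi$ when $\KK$ has characteristic zero: the terms of
$\psi(G)$ with the fewest vertices are the acyclic orientations of $G$, and each
of these determines $G$. The hypothesis is needed. Permutations of the vertices
act freely on $\MAO(K_p)$, so $\psi(K_p)=0$ in characteristic $p$.
\end{remark}

Fix a decreasing labeling $\gamma_H$ of each reduced heap $H$ over $G$. For the
word $w$ spelled by $(H,f)$, let $\ell(w)$ be its length and let
$\Des_G(w)=\{i:\gamma_H(f_i)>\gamma_H(f_{i+1})\}$.

\begin{corollary}
For every graph $G$, the series $\bX_G$ is multifundamental positive. More
precisely,
\[
\bX_G=\sum_{D\in\MAO(G)}\bGamma(D)=\sum_w\bL_{\ell(w),\Des_G(w)},
\]
where $w$ runs over the words that use every vertex of $G$ and have no two equal
consecutive letters.
\end{corollary}

\begin{proof}
The first equality is the left triangle in Theorem~\ref{main-thm}. For the second
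we use the sorting argument of \cite{LP}. Given $H\in\MAO(G)$ and any
$\kappa:V(H)\to\Set(\PP)$, sort the pairs $(c,y)$ with $c\in\kappa(y)$ by $c$,
breaking ties by $\gamma_H(y)$. Merge each maximal run having the same $y$. The
result is a sequence $f_1,\dots,f_m$ containing all vertices, with
$f_i\ne f_{i+1}$, together with color sets $A_1\preceq\dots\preceq A_m$ such that
$A_i\cap A_{i+1}=\varnothing$ whenever $\gamma_H(f_i)>\gamma_H(f_{i+1})$. All such
data arise exactly once, namely from $\kappa(y)=\bigcup_{f_i=y}A_i$.

Conditions (i) and (ii) hold for $\kappa$ exactly when $f$ is a listing. So
$\bGamma(H)$ is the sum of $\bL_{\ell(w),\Des_G(w)}$ over the words spelled by the
listings of $H$ that have $f_i\neq f_{i+1}$ for all $i$. Now apply
Lemma~\ref{word-lem}, noting from its proof that $f_i=f_{i+1}$ if and only if
$w_i=w_{i+1}$.
\end{proof}

\section{Quasisymmetric $q$-analogues}\label{q-sect}

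From now on we work over $\ZZ[q]$, and the vertices of $G$ carry a total order
$<$.

\subsection{The first analogue}

\begin{definition}[\cite{Marberg}]
Let $\bL_G(q)$ be the sum of $q^{a(\kappa)}x^\kappa$ over the proper set-valued
colorings of $G$, where $a(\kappa)$ counts the edges $\{u<v\}$ with
$\max\kappa(u)<\max\kappa(v)$.
\end{definition}

\begin{theorem}[{\cite[\S4.2]{Marberg}}]
The series $\bL_G(q)$ is symmetric if and only if $G$ is a disjoint union of
complete graphs.
\end{theorem}

The bound on independent sets that begins our argument is from \cite{Marberg}.
We replace the induction that follows it there by one comparison of coefficients.
This step is closely related to the known fact, going back to \cite{Stanley72},
that a naturally labeled poset has a symmetric generating function only if it is
a disjoint union of chains.

We use the following standard form of reciprocity \cite[\S5.2]{GR}. For a poset
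$P$ with $n$ elements, let $\Omega_P$ and $\Omega_P^\circ$ be the sums of
$\prod_{v}x_{\kappa(v)}$ over the maps $\kappa:P\to\PP$ that are weakly
order-preserving and strictly order-reversing, respectively. The antipode of
quasisymmetric functions sends $\Omega_P^\circ$ to $(-1)^n\Omega_P$. It preserves
symmetric functions, so if $\Omega_P^\circ$ is symmetric then so is $\Omega_P$.

\begin{proof}
If $G$ is complete, then $\bL_G(q)$ is quasisymmetric with squarefree monomials,
and hence symmetric. One direction follows, as $\bL_G(q)$ is multiplicative over
disjoint unions.

Suppose $\bL_G(q)$ is symmetric, with $V(G)=[n]$. Let $P$ be the partial order
generated by the relations $u<_Pv$ for edges $\{u<v\}$, and let $R$ be its set of
minimal elements. Given an independent set $S$, color each vertex $v$ with
$n+2-v$, and also give color $1$ to the vertices in $S$. This contributes
$x_1^{|S|}x_2\cdots x_{n+1}$ to $\bL_G(0)$, so $x_1\cdots x_nx_{n+1}^{|S|}$ occurs
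as well. When $a(\kappa)=0$, only vertices in $R$ can receive the largest color.
Therefore
\begin{equation}\label{ind-eq}
|S|\le|R|\quad\text{for every independent set }S.
\end{equation}
For a lower set $I$ of $P$ with set of maximal elements $\max I$, the union
$(\max I)\sqcup(R\setminus I)$ is an antichain, hence independent. Thus
\begin{equation}\label{ideal-eq}
|\max I|\le|I\cap R|.
\end{equation}

The part of $\bL_G(0)$ of degree $n$ is $\Omega_P^\circ$, so $\Omega_P$ is
symmetric. Summing the two sides of \eqref{ideal-eq} over the lower sets of size
$k\in[n]$ gives the coefficients in $\Omega_P$ of $x_1^{k-1}x_2x_3^{n-k}$ and of
$x_1x_2^{k-1}x_3^{n-k}$. These agree, so \eqref{ideal-eq} is always an equality.

Taking $I=\{u:u\le_Pv\}$ shows that each vertex $v$ is weakly above exactly one
element of $R$. Adjacent vertices are above the same element, so $G$ has at least
$|R|$ components. By \eqref{ind-eq}, each component is complete.
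\end{proof}

\subsection{The second analogue}

\begin{definition}[\cite{Marberg}]
Let $\bX_G(q)$ be the sum of $q^{\asc(\kappa)}x^\kappa$ over the proper set-valued
colorings of $G$. Here $\asc(\kappa)$ counts the choices of an edge $\{u<v\}$ and
colors $i\in\kappa(u)$ and $j\in\kappa(v)$ with $i<j$.
\end{definition}

Let $P$ be a \defn{natural unit interval order}. This means that $P$ is a poset
on a finite subset of $\PP$ in which $a<_Pc$ implies both $a<c$ and $a<b<c$ for
every $b$ incomparable to $a$ and $c$. Let $G$ be the graph on $P$ whose edges are
the incomparable pairs. We will use only the property
\begin{equation}\label{mono-eq}
a\le b<_Pc\le d\quad\Longrightarrow\quad a<_Pd.
\end{equation}
To verify it, note that if $b<_Pc<d$ but $b\not<_Pd$, then $d$ is incomparable to
$b$ and $c$, which forces $d<c$. The argument for lowering $b$ is symmetric.

A \defn{$P$-array} $A$ is a sequence of chains in $P$, almost all empty, whose
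union is $P$. We write the $i$th chain in increasing order as row $i$, with
entries $A_{i,1},A_{i,2},\dots$. Let $\inv(A)$ count the pairs of entries $a>b$
that are adjacent in $G$, with $a$ in an earlier row than $b$. A position $(r,c)$
is a \defn{flaw} if $A_{r+1,c}$ exists, while $A_{r,c}$ either does not exist or
satisfies $A_{r,c}>_PA_{r+1,c}$. An array without flaws has partition shape, and
we call it a \defn{$P$-tableau}.

An \defn{elegant filling} of $\lambda/\mu$ is a semistandard tableau of this shape
whose entries in row $i$ belong to $[i-1]$. A \defn{Grothendieck $P$-tableau}
\cite{CPS} of shape $\lambda(T)=\lambda$ is a pair $T=(U,V)$, where $U$ is a
$P$-tableau of some shape $\mu\subseteq\lambda$ and $V$ is an elegant filling of
$\lambda/\mu$. Put $\inv(T)=\inv(U)$.

Let $\bars_\lambda$ be the symmetric Grothendieck function, that is, the sum of
$(-1)^{|B|-|\lambda|}x^B$ over the semistandard set-valued tableaux $B$ of shape
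$\lambda$ \cite{Buch}. Lenart \cite[\S2]{Lenart} (see also \cite[\S9]{LP}) showed
that the Schur functions satisfy
\begin{equation}\label{lenart-eq}
s_\mu=\sum_{\lambda\supseteq\mu}
\#\{\text{elegant fillings of }\lambda/\mu\}\cdot\bars_\lambda.
\end{equation}

\begin{theorem}[{\cite[\S4.3]{Marberg}}]\label{groth-thm}
With $P$ and $G$ as above, $\bX_G(q)=\sum_Tq^{\inv(T)}\bars_{\lambda(T)}$, summed
over all Grothendieck $P$-tableaux.
\end{theorem}

The proofs in \cite{CPS,Marberg} use an involution on arrays that mix elements of
$P$ with integers. The integers are unnecessary: by \eqref{lenart-eq}, it suffices
to prove
\begin{equation}\label{schur-eq}
\bX_G(q)=\sum_{P\text{-tableaux }U}q^{\inv(U)}s_{\mathrm{shape}(U)}.
\end{equation}
This Schur expansion is known \cite{Hwang,SW}. We prove it in full, by a
streamlined version of the argument of Gasharov \cite{Gasharov} and Shareshian and
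Wachs \cite{SW}. The next lemma is due to the latter authors.

\begin{lemma}\label{flip-lem}
There is an involution on pairs $(B,C)$ of chains in $P$ that exchanges $|B|$ and
$|C|$, and preserves both the multiset union and the number of \defn{inversions},
meaning edges $\{b>c\}$ of $G$ with $b\in B$ and $c\in C$.
\end{lemma}

\begin{proof}
In the subgraph induced on $B\cup C$, the elements of $B\cap C$ are isolated. The
remaining subgraph is bipartite, so has no triangle. If $a<b<c$ and $a$ is adjacent
to $c$, then $a,b,c$ form a triangle by \eqref{mono-eq}. So edges join only
numerically consecutive elements, and the components outside $B\cap C$ are
increasing paths that alternate between $B$ and $C$. Interchange $B$ and $C$ on
each such path with an odd number of vertices. This exchanges the sizes. Exactly
half the edges of each altered path are inversions, both before and after.
\end{proof}

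\begin{proof}[Proof of Theorem~\ref{groth-thm}]
Let $Y=\sum_Aq^{\inv(A)}\prod_ix_i^{\ell_i}$, summed over $P$-arrays, where $\ell_i$
is the length of row $i$. Applying Lemma~\ref{flip-lem} to two consecutive rows
shows that $Y$ is symmetric. Listing the color classes of a proper set-valued
coloring $\kappa$ with colors in $[k]$, in the order $k,\dots,1$, gives a $P$-array
with $\inv(A)=\asc(\kappa)$. This is a bijection onto the arrays whose rows after
the $k$th are empty, so $\bX_G(q)=Y$ by the symmetry of $Y$.

Fix a partition $\mu$ with $k$ parts. By the Jacobi--Trudi identity, the
coefficient of $s_\mu$ in $Y$ is $\sum\sgn(\sigma)q^{\inv(A)}$. This sum is over
the permutations $\sigma$ of $[k]$ and the $P$-arrays $A$ with
$\ell_i=\mu_{\sigma(i)}-\sigma(i)+i$ for $i\le k$ and $\ell_i=0$ for $i>k$. If $A$
has no flaw, then its row lengths weakly decrease, so $\sigma$ is the identity and
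$A$ is a $P$-tableau of shape $\mu$. It remains to cancel the other terms.

Choose a flaw $(r,c)$ with $c$ minimal and then $r$ maximal, and let $y=A_{r+1,c}$.
Call the first $c-1$ entries of row $r$ and the first $c$ entries of row $r+1$ the
\defn{heads}, and the rest of these rows the \defn{tails}. Every tail entry is
$>_Py$. If $c>1$, then $(r,c-1)$ is not a flaw, so $A_{r,c-1}$ exists and is not
$>_PA_{r+1,c-1}$. Since $A_{r+1,c-1}<_Py$, property \eqref{mono-eq} forces
$A_{r,c-1}<y$. Thus all head entries are numerically at most $y$. By
\eqref{mono-eq} again, every head entry is $<_P$ every tail entry.

Applying Lemma~\ref{flip-lem} to the two tails therefore gives a $P$-array with the
same value of $\inv$. The lengths $(\ell_r,\ell_{r+1})$ become
$(\ell_{r+1}-1,\ell_r+1)$, which replaces $\sigma$ by $\sigma\circ(r\ \,r+1)$. The
position $(r,c)$ is still a flaw. It is still the chosen one, because the earlier
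columns and the part of column $c$ below row $r$ are unchanged. This sign-reversing
involution proves \eqref{schur-eq}, and substituting \eqref{lenart-eq} gives the
theorem.
\end{proof}

\end{document}
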